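\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}

\title[Milnor K-theory, Brauer groups and Tate's conjecture]{Milnor K-theory, Brauer groups and Tate's conjecture for divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

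\begin{abstract}
We give a short proof of Schreieder's reformulation of the Tate conjecture for divisors over a finite field $\F$, by identifying the $\ell$-adic completion of $K_3^M(\bar\F(x,y,z))$ with the twisted Tate module of a sum of Brauer groups.
\end{abstract}

\maketitle

\section{Introduction}

The Milnor K-group $K^M_n(L)$ of a field $L$ is the abelian group generated by symbols $(a_1,\dots,a_n)$ with $a_i\in L^\ast$, subject to the relations that a symbol is multiplicative in each entry and vanishes if two entries add up to $1$, see \cite{milnor}.

Let $\F=\F_q$ be a finite field and let $L=\bar\F(\CP^3)=\bar\F(x,y,z)$.
The arithmetic Frobenius $\Frob_q$ is the automorphism of $L$ that fixes $x,y,z$ and sends $a\in\bar\F$ to $a^q$.
For a prime $\ell$, it acts on
$$
K_3^M(L)\hat\otimes\Z_\ell:=\varprojlim_r K_3^M(L)/\ell^r
\quad\text{and}\quad
K_3^M(L)\hat\otimes\Q_\ell:=(K_3^M(L)\hat\otimes\Z_\ell)\otimes_{\Z_\ell}\Q_\ell .
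$$
The purpose of this paper is to give a short proof of the following result, which is \cite[Theorem 1.1]{Sch}.

\begin{theorem}[Schreieder]\label{thm:main}
Let $\F=\F_q$ be a finite field and let $\ell$ be a prime that does not divide $q$.
The following are equivalent:
\begin{enumerate}
\item\label{item:tate} Every smooth projective variety over $\F$ satisfies the Tate conjecture for divisors.
\item\label{item:K3} The operator $\Frob_q$ on $K_3^M(\bar\F(\CP^3))\hat\otimes\Q_\ell$ has no eigenvector with eigenvalue $q$.
\end{enumerate}
\end{theorem}

The proof in \cite{Sch} works with the direct limit of the $\ell$-adic cohomology groups of the dense open subsets of a variety.
It reaches the completion of this limit through the Bloch--Kato conjecture in degree three.
It then compares Galois invariants before and after completion, and concludes with criteria of Balkan and Schreieder \cite[Theorem 6.1 and Corollary 7.6]{BS} for the uncompleted groups.
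Along the way it appeals to Gabber's alterations, to Deligne's theory of weights, and to Milne's theorem that the Tate conjecture for divisors implies $1$-semi-simplicity.

We use none of these steps.
Instead, we compute the group in question.
Milnor's exact sequence for a rational function field and the Merkurjev--Suslin theorem give a Frobenius-equivariant isomorphism
\begin{equation}\label{eq:intro}
K_3^M(\bar\F(\CP^3))\hat\otimes\Z_\ell\ \simeq\
T_\ell\Big(\bigoplus_P \Br(\kappa(P)\otimes_\F\bar\F)\Big)\otimes_{\Z_\ell}\Z_\ell(1),
\end{equation}
where $T_\ell$ is the Tate module and $P$ runs through the closed points of the affine line over $\F(x,y)$, see Proposition \ref{prop:K3}.
The fields $\kappa(P)$ are exactly the function fields of surfaces over $\F$, and the Frobenius invariants in the Tate module of each summand are the classical obstruction to the Tate conjecture for that surface, see Proposition \ref{prop:surface}.

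Two features of \eqref{eq:intro} account for the simplification.
First, the residue map behind it is bijective.
An invariant class on a surface therefore has a unique lift, which is invariant by uniqueness.
Second, the completion appears as a Tate module, and $T_\ell$ is left exact.
We can thus apply it directly to the usual residue sequences, and no comparison with an uncompleted group arises.

Several ideas below come from earlier work.
Taking successive residues along surfaces, curves and points is the strategy of \cite{BS,Sch}, and by Merkurjev--Suslin, Proposition \ref{prop:surface} is equivalent to the surface case of \cite[Theorem 3.4]{Sch}.
The link between Brauer groups and the Tate conjecture goes back to Tate \cite{tate}.
The orthogonal splitting by which we prove it is standard, see \cite[Proposition 2.5]{SZ} and \cite[\S2]{yuan}; for versions on open varieties, see \cite[\S3]{kahn} and \cite{EKQ}.
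As in \cite{Sch}, the reduction from arbitrary dimension to surfaces is the theorem of de Jong and Morrow \cite{morrow}, which we quote.

\section{Preliminaries and notation}

\subsection{Conventions}
We fix $\F=\F_q$ and a prime $\ell\nmid q$, and abbreviate $\phi:=\Frob_q$.
A superscript $\phi$ denotes fixed elements.
Varieties are integral, but need not be geometrically integral.
For a variety $X$ over $\F$, we put $\bar X:=X\times_\F\bar\F$ and write $X^{(1)}$ for the set of points of codimension one.

For a finitely generated field extension $E/\F$, we put $E_{\bar\F}:=E\otimes_\F\bar\F$, with $\phi$ acting on the second factor.
This ring is a finite product of fields, and its Brauer group and cohomology groups are the direct sums of those of the factors.
We write $\bar\F(X):=\F(X)_{\bar\F}$.

\subsection{Tate modules}
Let $A$ be an abelian group with $\ell$-primary torsion subgroup $A\{\ell\}$.
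Its Tate module
$$
T_\ell A:=\varprojlim_r A[\ell^r]=\operatorname{Hom}(\Q_\ell/\Z_\ell,A)
$$
is a torsion-free $\Z_\ell$-module, and $T_\ell A=T_\ell(A\{\ell\})$.
If $\phi$ acts on $A$, we set
$$
\cT(A):=(T_\ell A)^\phi=T_\ell(A^\phi).
$$
The functor $\cT$ is left exact.
For any family of groups $A_i$ with $\phi$-action, we have $\bigoplus_i\cT(A_i)\subset\cT(\bigoplus_iA_i)\subset\prod_i\cT(A_i)$, and hence
\begin{equation}\label{eq:sum}
\cT\Big(\bigoplus_iA_i\Big)=0\quad\Longleftrightarrow\quad \cT(A_i)=0\ \text{ for all } i.
\end{equation}

\subsection{Milnor K-theory}
For any field $L$, Milnor \cite[Theorem 2.3]{milnor} proved that the residue maps give an exact sequence
\begin{equation}\label{eq:milnor}
0\longrightarrow K_3^M(L)\longrightarrow K_3^M(L(t))\longrightarrow\bigoplus_{Q}K_2^M(\kappa(Q))\longrightarrow0,
\end{equation}
where $Q$ runs through the closed points of $\A^1_L$.

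Suppose that $L$ contains $\bar\F$.
By the Merkurjev--Suslin theorem \cite{MS}, the norm residue map is an isomorphism
\begin{equation}\label{eq:MS}
K_2^M(L)/\ell^r\stackrel{\sim}\longrightarrow H^2(L,\mu_{\ell^r}^{\otimes2})=\Br(L)[\ell^r]\otimes\mu_{\ell^r}.
\end{equation}
Reduction from level $r+1$ to level $r$ on the left corresponds on the right to multiplication by $\ell$ on $\Br(L)$, tensored with the $\ell$-th power map on roots of unity.
The residue maps and the norm residue map involve no choices, and so they commute with isomorphisms of (valued) fields.

\subsection{Residues in \'etale cohomology}
Let $C$ be a smooth curve and $X$ a smooth surface over $\F$.
We have the standard $\phi$-equivariant exact sequences
\begin{equation}\label{eq:res-curve}
0\to H^1(\bar C,\Q_\ell/\Z_\ell)\to H^1(\bar\F(C),\Q_\ell/\Z_\ell)\to
\bigoplus_{v\in C^{(1)}}H^0(\kappa(v)_{\bar\F},\Q_\ell/\Z_\ell(-1))
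\end{equation}
and
\begin{equation}\label{eq:res-surface}
0\to\Br(\bar X)\{\ell\}\to\Br(\bar\F(X))\{\ell\}\to
\bigoplus_{v\in X^{(1)}}H^1(\kappa(v)_{\bar\F},\Q_\ell/\Z_\ell),
\end{equation}
see \cite[VI.5]{milne} and \cite[\S3.7]{CTS}, respectively.
These are the residue sequences of $\bar C$ and $\bar X$, with the points of codimension one grouped into $\phi$-orbits.

\subsection{Surfaces and divisors}\label{subsec:surfaces}
By resolution of singularities for surfaces \cite{lipman}, every finitely generated extension of $\F$ of transcendence degree two is the function field of a smooth projective surface $X$ over $\F$.
For such a surface, the N\'eron--Severi group $\NS(\bar X)$ is finitely generated and the intersection form on $\NS(\bar X)\otimes\Q$ is non-degenerate, see \cite[XIII, 4.6 and 5.1]{SGA6}.

The Tate conjecture for divisors on a smooth projective variety $X$ over $\F$ asserts that $H^2(\bar X,\Q_\ell(1))^\phi$ is spanned by classes of divisors on $X$.

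\begin{theorem}[{de Jong, Morrow \cite[Theorem 4.3]{morrow}}]\label{thm:morrow}
If all smooth projective surfaces over $\F$ satisfy the Tate conjecture for divisors, then so do all smooth projective varieties over $\F$.
\end{theorem}

\section{The Tate conjecture and Brauer groups of function fields}

In this section we express the Tate conjecture for a surface in terms of its function field.
The following lemma says that curves contribute nothing.

\begin{lemma}\label{lem:curve}
Let $E/\F$ be a finitely generated field extension of transcendence degree one.
Then $\cT(H^1(E_{\bar\F},\Q_\ell/\Z_\ell))=0$.
\end{lemma}

\begin{proof}
Write $E=\F(C)$ for a smooth projective curve $C$.
Since $\cT$ is left exact, it is enough to show that it kills the two outer terms of \eqref{eq:res-curve}.

If $v\in C$ is a closed point of degree $d$, then $\phi^d$ acts on the summand indexed by $v$ as multiplication by $q^{-d}$.
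As $q^{-d}\neq1$ and Tate modules are torsion-free, $\cT$ kills this summand.
By \eqref{eq:sum}, it kills the right hand term.

For the left hand term, consider the abelian variety $J:=\Pic^0_{C/\F}$ and the free $\Z_\ell$-module $\Lambda:=T_\ell(J(\bar\F))$ of finite rank.
By Poincar\'e duality on $\bar C$ (see \cite[V.2]{milne}), the Tate module of $H^1(\bar C,\Q_\ell/\Z_\ell)$ is the dual of $\Lambda$.
Since $J(\F)$ is finite, $\Lambda^\phi=T_\ell(J(\F))=0$.
Thus $1$ is not an eigenvalue of $\phi$ on $\Lambda$, and so it is not an eigenvalue on the dual either.
\end{proof}

\begin{proposition}\label{prop:surface}
A smooth projective surface $X$ over $\F$ satisfies the Tate conjecture for divisors if and only if $\cT(\Br(\bar\F(X)))=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:curve} and \eqref{eq:sum}, $\cT$ kills the last term of \eqref{eq:res-surface}.
Therefore,
\begin{equation}\label{eq:unramified}
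\cT(\Br(\bar\F(X)))=\cT(\Br(\bar X)).
\end{equation}

As $\Pic^0(\bar X)$ is divisible, the Kummer sequence gives exact sequences of finite groups
$$
0\longrightarrow\NS(\bar X)/\ell^r\longrightarrow H^2(\bar X,\mu_{\ell^r})\longrightarrow\Br(\bar X)[\ell^r]\longrightarrow0 .
$$
Put $N:=\NS(\bar X)\otimes\Q_\ell$.
Passing to the inverse limit and inverting $\ell$, we obtain an exact sequence
$$
0\longrightarrow N\longrightarrow H^2(\bar X,\Q_\ell(1))\longrightarrow T_\ell\Br(\bar X)\otimes_{\Z_\ell}\Q_\ell\longrightarrow0 .
$$
The cup product pairing on the middle term, summed over the components of $\bar X$, is $\phi$-invariant and restricts to the non-degenerate intersection form on $N$.
Hence $N^\perp$ is a $\phi$-stable complement to $N$, and
\begin{equation}\label{eq:split}
H^2(\bar X,\Q_\ell(1))^\phi\simeq N^\phi\oplus\big(\cT(\Br(\bar X))\otimes_{\Z_\ell}\Q_\ell\big).
\end{equation}

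The summand $N^\phi$ is the span of the classes of divisors on $X$.
Indeed, choose finitely many divisors $D_i$ on $\bar X$ that span $N$, and $m\geq1$ such that $\phi^m$ fixes each $D_i$.
The operator $1+\phi+\dots+\phi^{m-1}$ maps $N$ onto $N^\phi$, and it sends each $D_i$ to a $\phi$-invariant divisor, that is, to the pullback of a divisor on $X$.

So the Tate conjecture for $X$ says that the second summand in \eqref{eq:split} is zero.
Since $\cT(\Br(\bar X))$ is torsion-free, the proposition follows from \eqref{eq:unramified}.
\end{proof}

\section{Completed Milnor K-theory of \texorpdfstring{$\CP^3$}{P3} as a Tate module}

Let $\mathcal P$ be the set of closed points of $\A^1_{\F(x,y)}$, and let
$$
B:=\bigoplus_{P\in\mathcal P}\Br(\kappa(P)_{\bar\F}).
$$

\begin{proposition}\label{prop:K3}
There is a $\phi$-equivariant isomorphism
$$
K_3^M(\bar\F(x,y,z))\hat\otimes\Z_\ell\simeq T_\ell B\otimes_{\Z_\ell}\Z_\ell(1).
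$$
\end{proposition}

\begin{proof}
Let $L$ be a field containing $\bar\F$.
Reducing \eqref{eq:milnor} modulo $\ell^r$ and applying \eqref{eq:MS} to the fields $\kappa(Q)$, we get an exact sequence
\begin{equation}\label{eq:milnor-mod}
K_3^M(L)/\ell^r\longrightarrow K_3^M(L(t))/\ell^r\longrightarrow
\bigoplus_Q\Br(\kappa(Q))[\ell^r]\otimes\mu_{\ell^r}\longrightarrow0 .
\end{equation}
We use it twice.

First take $L=\bar\F(x)$ and $t=y$.
By Tsen's theorem (see \cite[\S6.2]{GS}), every finite extension of $L$ has trivial Brauer group.
So the third term of \eqref{eq:milnor-mod} vanishes.
Moreover, $K_2^M(L)/\ell^r=0$ by \eqref{eq:MS}, and so the first term vanishes because $K_3^M(L)$ is a quotient of $K_2^M(L)\otimes L^\ast$.
Hence $K_3^M(\bar\F(x,y))/\ell^r=0$.

Now take $L=\bar\F(x,y)$ and $t=z$.
We have just seen that the first term of \eqref{eq:milnor-mod} is zero.
Each closed point $Q$ of $\A^1_L=\A^1_{\F(x,y)}\times_\F\bar\F$ lies over a point $P\in\mathcal P$, and the fibre over $P$ is $\Spec\kappa(P)_{\bar\F}$.
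Thus $\bigoplus_Q\Br(\kappa(Q))=B$, and \eqref{eq:milnor-mod} is an isomorphism
$$
K_3^M(\bar\F(x,y,z))/\ell^r\stackrel{\sim}\longrightarrow B[\ell^r]\otimes\mu_{\ell^r}.
$$
It is $\phi$-equivariant, because $\phi$ preserves $L[z]$ and so permutes the valuations attached to the points $Q$, and because residue maps and norm residue maps are canonical.
Taking the inverse limit over $r$ gives the proposition.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $\phi$ acts on $\Z_\ell(1)$ as multiplication by $q$.
By Proposition \ref{prop:K3}, its $q$-eigenspace on $K_3^M(\bar\F(\CP^3))\hat\otimes\Q_\ell$ is therefore isomorphic to $\cT(B)\otimes_{\Z_\ell}\Q_\ell$.
As $\cT(B)$ is torsion-free, \eqref{eq:sum} shows that item \eqref{item:K3} is equivalent to
\begin{equation}\label{eq:all-P}
\cT(\Br(\kappa(P)_{\bar\F}))=0\quad\text{for all }P\in\mathcal P.
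\end{equation}

Each $\kappa(P)$ is finite over $\F(x,y)$, and so it is the function field of a smooth projective surface over $\F$, see Section \ref{subsec:surfaces}.
Conversely, let $X$ be such a surface.
Since $\F$ is perfect, $\F(X)$ can be written as a finite separable extension of $\F(x,y)$.
The minimal polynomial of a primitive element then defines a point $P\in\mathcal P$ with $\kappa(P)\simeq\F(X)$ over $\F$.

By Proposition \ref{prop:surface}, condition \eqref{eq:all-P} is thus equivalent to the Tate conjecture for divisors on all smooth projective surfaces over $\F$.
By Theorem \ref{thm:morrow}, this is equivalent to item \eqref{item:tate}.
\end{proof}

\begin{remark}
The proof also shows that the $q$-eigenspace is either zero or infinite-dimensional.
Indeed, if $\theta$ is a primitive element of $\F(X)$ over $\F(x,y)$, then so is $\theta+a$ for every $a\in\F(x,y)$, and these elements have infinitely many different minimal polynomials.
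A single surface that violates the Tate conjecture would therefore give infinitely many summands of $B$ on which $\cT$ is nonzero.
\end{remark}

\end{document}
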